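\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hz}{\hat{z}}

\title{Universal State Transfer and Tilings of the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with Hermitian adjacency matrix $H$ has universal perfect state transfer if the quantum walk
$\exp(-\ii Ht)$ carries each vertex to each other vertex with probability one.
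Such graphs have been classified when they are circulant or oriented.
Without any assumption of symmetry, we establish three results.
\begin{itemize}
\item We determine all Hermitian graphs with universal perfect state transfer whose order is a prime power.
    Their underlying graphs are complete, and those of prime order are circulants up to switching.
\item For every order $n=2^fp^e$ with $p$ prime, the spectra of these graphs are exactly the affine images of
    the $n$-element sets that tile the integers. Equivalently, Fuglede's conjecture holds for sets of integers of these sizes.
\item No complex unit gain graph of order $n\geq 4$ has universal perfect state transfer when $n=2^fp^e$,
    when $n$ is a product of two primes, or when $n$ has a sufficiently dominant prime factor.
    This proves a conjecture of Connelly et al.\ \cite{UPST} for these orders, which include all $4\leq n<30$.
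\end{itemize}
The main tool is valid for every order $n$: the transfer times can be multiplied by any odd integer coprime to $n$
while the spectrum is kept fixed. This is a counterpart, for spectral sets, of Tijdeman's dilation theorem for tilings.
\end{abstract}

\section{Introduction}

The continuous-time quantum walk on a graph with Hermitian adjacency matrix $H$ is the family of unitary matrices
$U(t)=e^{-\ii tH}$. Since the work of Bose \cite{Bose}, it has served as a model for moving a quantum state through a spin network.
There is {\em perfect state transfer} from $a$ to $b$ if $|U(t)_{b,a}|=1$ for some $t>0$.
When $H$ is real, a vertex has at most one partner (see Kay \cite{Kay}).
Cameron et al.\ \cite{USTG} found that complex weights allow {\em universal} perfect state transfer,
in which every vertex is sent to every other. Such a network routes a state to any destination,
and the only control it needs is the choice of waiting time.

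The basic problem is to find all graphs with this property.
Cameron et al.\ solved it for circulants.
Connelly et al.\ \cite{UPST} built non-circulant examples of every composite order, and showed that a circulant example
has no missing edge if its order is a prime, the square of a prime or a power of two.
They conjectured that $K_2$ and the triangle are the only examples among {\em complex unit gain graphs},
whose nonzero weights all have modulus one.
Acuaviva et al.\ \cite{ACE} proved this for oriented graphs, whose weights are $\pm\ii$.
Their proof uses the integrality of the weights to bound the eigenvalue gaps from below, which leaves at most eleven vertices.
No such bound is available for arbitrary phases.
For transfer within a proper subset of the vertices of a mixed graph, see Song \cite{Song}.

Our starting point is that the spectrum of a graph with universal perfect state transfer is, up to an affine map,
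a {\em spectral set} of integers. Fuglede's conjecture \cite{Fuglede} predicts that spectral sets are the sets which tile by translations.
On the tiling side, much is known in terms of the size of the set.
Tijdeman \cite{Tijdeman} proved that a tile of size $n$ can be dilated by any integer coprime to $n$ without changing its complement.
Newman \cite{Newman} described the tiles of prime power size, Coven and Meyerowitz \cite{CM} described those whose size has two prime factors,
and {\L}aba \cite{Laba} showed that all of these are spectral.
On the spectral side, sets of size at most five were treated by Dutkay and Haussermann \cite{DH}, but the general results restrict the
{\em period} of the spectral pair rather than its size.
Fu and Song \cite{FS} proved that a finite period always exists.
Fuglede's conjecture was then proved for square-free periods by Tan and Zhang \cite{TZ}, and for periods with two prime factors
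by Song and Wang \cite{SW}, following partial results of Malikiosis \cite{Mal} and others.
These theorems alone do not classify the graphs of a given order, because already for $n=4$ the period can involve any set of odd primes.

We supply the link between size and period.
Theorem~\ref{Thm:Dilation} shows that an odd prime which does not divide $n$ can always be removed from the period.
For the periods covered by \cite{SW,TZ} this can be read off from the tiling structure; our proof applies to every period and uses no tiling.
It shows that a certain matrix of algebraic integers is either zero or has an eigenvalue $-n/p$ or $n(p-1)/p$.

From this we obtain an explicit list of all graphs of prime power order with universal perfect state transfer (Theorem~\ref{Thm:PrimePower}).
As a consequence, missing edges are impossible exactly at the prime power orders, and non-circulant examples are impossible exactly at the prime orders.
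Both statements complete results of \cite{UPST}.
Together with \cite{SW}, the dilation theorem also identifies the possible spectra with the tiles of $\ZZ$ for every order $2^fp^e$ (Theorem~\ref{Thm:Tiles}).

Finally, we turn to the conjecture of Connelly et al.
We prove it, for arbitrary phases and arbitrary underlying graphs, at all orders $2^fp^e$, at all products of two primes,
and at the orders $mp$ for every $m$ and all large primes $p$ (Theorem~\ref{Thm:UnitGain}).
The obstruction is $p$-adic: in most cases we find an edge whose squared weight must be rational, but has a fractional valuation.
We do not settle the conjecture for all orders. The only orders below $60$ that we leave undecided are $30$ and $45$.

\section{Preliminary}

A {\em Hermitian graph} is a graph on a vertex set $V$ of size $n$, together with a Hermitian matrix $H$ whose nonzero off-diagonal entries are its edges.
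{\em Switching} replaces $H$ by $DHD^*$, where $D$ is a unitary diagonal matrix. It changes neither $|H_{a,b}|$ nor $|U(t)_{a,b}|$.

For a finite set $S$ of nonnegative integers, write $S(x)=\sum_{\lambda\in S}x^\lambda$.
Let $\Lambda$ be a set of $n$ nonnegative integers, let $z=(z_a)_{a\in V}$ be $n$ complex numbers of modulus one, and put $z_{ab}=z_a/z_b$.
We use the same double subscript for ratios in any other family indexed by $V$.
We call $(\Lambda,z)$ a {\em spectral pair} of size $n$, and $\Lambda$ a {\em spectral set}, if
\begin{equation*}
\Lambda(z_{ab})=0 \quad\text{for all $a\neq b$.}
\end{equation*}
This says that $(z_a^\lambda)$ is a complex Hadamard matrix.
The pair is {\em primitive} if $0\in\Lambda$ and $\gcd\Lambda=1$. Its {\em Hamiltonian} is the matrix $M$ with entries
\begin{equation}
\label{Eqn:M}
M_{a,b}=\frac1n\sum_{\lambda\in\Lambda}\lambda z_{ab}^\lambda ,
\end{equation}
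which has the eigenvector $(z_a^\lambda)_a$ with eigenvalue $\lambda$.
The next theorem restates the characterization in \cite{UPST} in this language.

\begin{theorem}
\label{Thm:Pairs}
If $M$ is the Hamiltonian of a spectral pair, $\alpha$ is real and $\beta>0$, then $\alpha I+\beta M$ has universal perfect state transfer.
Conversely, every Hermitian graph on $n\geq2$ vertices with universal perfect state transfer has this form after switching, for a primitive pair.
\end{theorem}
\begin{proof}
For $H=\alpha I+\beta M$ we have $|U(t)_{b,a}|=|\Lambda(e^{-\ii\beta t}z_{ba})|/n$, which is $1$ when $e^{\ii\beta t}=z_{ba}$.

Conversely, fix a vertex $1$ and suppose $U(t_a)e_1=\gamma_ae_a$ for each $a$. Then $e_1$ is a cyclic vector for $H$, so the eigenvalues are simple.
The walk can go from $1$ to another vertex and return, so all differences of eigenvalues are integer multiples of one real number.
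Hence the spectrum is $\alpha+\beta\Lambda$, with $0\in\Lambda$ and $\gcd\Lambda=1$.
An eigenvector $u$ for $\alpha+\beta\lambda$ satisfies $u_a=\gamma_ae^{\ii\alpha t_a}z_a^\lambda u_1$, where $z_a=e^{\ii\beta t_a}$.
After switching, the vectors $(z_a^\lambda)_a$ therefore form an orthogonal eigenbasis.
\end{proof}

\begin{theorem}[Fu and Song {\cite[Theorem~1.2]{FS}}]
\label{Thm:Rational}
In a spectral pair, every ratio $z_{ab}$ is a root of unity.
\end{theorem}

The {\em period} $N$ of the pair is the least common multiple of the orders of the $z_{ab}$.
After dividing all $z_a$ by one of them, we assume that $z_a=e^{2\pi\ii \tau_a/N}$ with $0\leq\tau_a<N$.
The elements of $\Lambda$ are distinct modulo $N$. Since the columns of a Hadamard matrix are orthogonal,
$T=\{\tau_a\}$ and $(e^{2\pi\ii\lambda/N})_{\lambda\in\Lambda}$ form a spectral pair, which we call the {\em dual pair}.

For a prime $p$, the {\em $p$-level} $\lev_p(a,b)$ is the exponent of $p$ in $\ord(z_{ab})$.
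For each $s\geq 0$, the condition $\lev_p(a,b)\leq s$ is an equivalence relation on $V$.
We shall use the elementary fact that if two equivalence relations each have at least two classes, then some pair is separated by both.

A {\em class of $\Lambda$ modulo $m$} is the intersection of $\Lambda$ with a residue class.
The {\em class sums modulo $m$} of a polynomial $\sum c_\lambda x^\lambda$ are the sums of $c_\lambda$ over the residue classes.
We write $\Phi_m$ for the $m$-th cyclotomic polynomial, and recall that $\Phi_{p^s}(1)=p$. The following facts are standard.

\begin{lemma}
\label{Lem:Cyclotomic}
\begin{enumerate}[i.]
\item A rational polynomial that vanishes at a root of unity vanishes at all roots of unity of the same order.
\item A complex polynomial is divisible by $\Phi_{p^s}$ if and only if its class sums modulo $p^s$ depend only on the residue modulo $p^{s-1}$.
If its coefficients lie in $\QQ(e^{2\pi\ii/m})$ with $p\nmid m$, this holds as soon as it vanishes at one root of unity of order $p^s$.
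\item {\em (de Bruijn \cite{deBruijn}; see also \cite{LL})} Suppose $N>1$ has at most two prime factors, the elements of $S$ are distinct modulo $N$, and $\Phi_N$ divides $S(x)$.
Then the image of $S$ in $\ZZ_N$ is a union of cosets of subgroups of prime order.
\end{enumerate}
\end{lemma}

\section{Dilation of transfer times}

\subsection{Splitting at one level}
\label{Subsection:Splitting}

Fix a spectral pair and a prime $p$. Write $z_a=\omega_a\xi_a$, where the order of $\omega_a$ is a power of $p$ and the order of $\xi_a$ is coprime to $p$.
We shall need to deform the factor $\xi_a^\lambda$, so we work in slightly greater generality.
A $V\times\Lambda$ matrix $G$ with entries of modulus one is {\em admissible} if $(G_{a,\lambda}\omega_a^{u\lambda})$ is a Hadamard matrix for every $u$ coprime to $p$.
By Lemma~\ref{Lem:Cyclotomic}(i), the matrix $(\xi_a^\lambda)$ is admissible. This choice is understood unless we name another.
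Define
\begin{equation*}
Q_{ab}(x)=\sum_{\lambda\in\Lambda}G_{a,\lambda}\overline{G_{b,\lambda}}\,x^\lambda
\quad\text{and}\quad
(Y_S)_{a,b}=\frac1n\sum_{\lambda\in S}G_{a,\lambda}\overline{G_{b,\lambda}}\,\omega_{ab}^\lambda
\quad\text{for $S\subseteq\Lambda$.}
\end{equation*}
The $Y_S$ are orthogonal projections with $Y_SY_{S'}=Y_{S\cap S'}$ and $Y_\Lambda=I$.
For the standard choice, $Q_{ab}(x)=\Lambda(\xi_{ab}x)$ and $Y_S$ is a spectral projection of $M$.

\begin{lemma}
\label{Lem:Blocks}
If $\lev_p(a,b)=t\geq1$, then $\Phi_{p^t}$ divides $Q_{ab}$, and $(Y_S)_{a,b}=0$ whenever $S$ is a union of classes of $\Lambda$ modulo $p^{t-1}$.
\end{lemma}
\begin{proof}
Admissibility gives $Q_{ab}(\omega_{ab}^u)=0$ for all $u$ coprime to $p$, which is the first claim.
By Lemma~\ref{Lem:Cyclotomic}(ii), the contribution to $(Y_S)_{a,b}$ of one class modulo $p^{t-1}$ is a multiple of $\sum_{j=0}^{p-1}\omega_{ab}^{jp^{t-1}}=0$.
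\end{proof}

Fix $s\geq1$. We call the classes of the relation $\lev_p<s$ {\em blocks}.
For $0\leq j<p$, let $\Lambda_j$ consist of the elements of $\Lambda$ whose digit at $p^{s-1}$ in base $p$ is $j$.
Let $D_j$ be the block diagonal part of $Y_{\Lambda_j}$, and let $C_s=Y_{\Lambda_0}-D_0$.
By Lemma~\ref{Lem:Blocks}, $Y_{\Lambda_j}$ vanishes at pairs of level greater than $s$.
At a pair of level $s$, the same lemma shows that its entry is $\omega_{ab}^{jp^{s-1}}$ times the entry of $Y_{\Lambda_0}$. Thus
\begin{equation}
\label{Eqn:Yj}
Y_{\Lambda_j}=D_j+W^jC_sW^{-j},\qquad\text{where } W=\diag\big(\omega_a^{p^{s-1}}\big).
\end{equation}
Let $\Pi_s$ be the orthogonal projection onto the column space of $C_s$.

\begin{lemma}
\label{Lem:Splitting}
Let $p$ be odd. Then $\Pi_s$ is block diagonal, $D_j\Pi_s=\Pi_s/p$ for all $j$, and
\begin{equation}
\label{Eqn:Csquare}
C_s^2=\frac{p-2}{p}\,C_s+\frac{p-1}{p^2}\,\Pi_s .
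\end{equation}
In particular, every nonzero eigenvalue of $C_s$ is $-1/p$ or $(p-1)/p$.
\end{lemma}
\begin{proof}
Write $C=C_s$. The matrix $W$ is scalar on each block, so it commutes with $D_j$.
By Equation~(\ref{Eqn:Yj}), $K_j=D_j+C$ is a projection for every $j$. Also $\sum_jD_j=I$.

Let $O$ be obtained from $C^2$ by deleting its diagonal blocks. The diagonal blocks of $C$ are zero, so $K_j^2=K_j$ gives
\begin{equation*}
D_jC+CD_j+O=C .
\end{equation*}
Summing over $j$, we find $O=\frac{p-2}{p}C$. Hence $L_j=D_j-I/p$ anticommutes with $C$, and so it commutes with $C^2$.
As $L_j$ is block diagonal, it also commutes with $O$. Since $p\neq2$, it commutes with $C$. Therefore $L_jC=0$, that is, $D_j\Pi_s=\Pi_s/p$.

It follows that the projection $K_j$ acts as $C+I/p$ on the column space of $C$.
The identity $(C+I/p)^2\Pi_s=(C+I/p)\Pi_s$ is Equation~(\ref{Eqn:Csquare}).
Finally, $\Pi_s$ is a multiple of $C^2-O$, which is block diagonal.
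\end{proof}

For odd $p$, we say the level $s$ is {\em idle} if $\Pi_s=0$, and {\em full} if $\Pi_s=I$.

\begin{lemma}
\label{Lem:IdleFull}
Let $p$ be odd.
\begin{enumerate}[i.]
\item If $s$ is idle, then $x^{p^s}-1$ divides $Q_{ab}$ whenever $\lev_p(a,b)=s$.
\item The level $s$ is full if and only if $\Phi_{p^s}$ divides $Q_{ab}$ whenever $\lev_p(a,b)<s$, including when $a=b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be a class of $\Lambda$ modulo $p^{s-1}$. By Lemma~\ref{Lem:Blocks}, $Y_B$ is block diagonal.
So the block diagonal part of $Y_{B\cap\Lambda_j}=Y_BY_{\Lambda_j}$ is $Y_BD_j$, and the remaining part is $Y_BW^jC_sW^{-j}$.
If $\lev_p(a,b)\leq s$, then $(Y_{B\cap\Lambda_j})_{a,b}$ is the corresponding class sum of $Q_{ab}$ modulo $p^s$, multiplied by a nonzero factor.
If $\lev_p(a,b)<s$, this factor does not depend on $j$.

When $C_s=0$, these class sums vanish for pairs of level $s$, which proves (i).
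When $\Pi_s=I$, we have $D_j=I/p$, so they are independent of $j$ for pairs of level less than $s$.
Conversely, that independence makes all $D_j$ equal, and hence equal to $I/p$. Then $C_s+I/p$ is a projection, so $C_s$ is invertible.
\end{proof}

\subsection{Removing primes from the period}

\begin{theorem}
\label{Thm:Dilation}
Let $(\Lambda,z)$ be a spectral pair of size $n$, and let $r$ be an odd positive integer coprime to $n$. Then $(\Lambda,(z_a^r)_a)$ is a spectral pair.
\end{theorem}
\begin{proof}
We may assume that $r=p$ is prime. The entries of $nC_s$ are sums of roots of unity, so its eigenvalues are algebraic integers.
Neither $-n/p$ nor $n(p-1)/p$ is an algebraic integer. By Lemma~\ref{Lem:Splitting}, the Hermitian matrix $C_s$ is zero, so every level is idle.

Let $a\neq b$. By Lemma~\ref{Lem:IdleFull}(i), or trivially if $\lev_p(a,b)=0$, we have $\Lambda(\omega_{ab}^p\xi_{ab})=0$.
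The root of unity $z_{ab}^p$ has the same order as $\omega_{ab}^p\xi_{ab}$, so $\Lambda(z_{ab}^p)=0$.
\end{proof}

Write $z_a=\hz_a\eta_a$, where every prime factor of $\ord(\hz_a)$ divides $2n$, and $\ord(\eta_a)$ is coprime to $2n$.

\begin{corollary}
\label{Cor:Core}
The pair $(\Lambda,\hz)$ is spectral. Moreover, if $a\neq b$ and $S$ is a union of classes of $\Lambda$ modulo $\ord(\eta_{ab})$, then
$S(\hz_{ab})=S(z_{ab})=0$.
\end{corollary}
\begin{proof}
Let $d=\ord(\eta_{ab})$. By Theorem~\ref{Thm:Dilation}, $\Lambda(z_{ab}^r)=0$ for all $r\mid d$.
By Lemma~\ref{Lem:Cyclotomic}(i), $\Lambda(\hz_{ab}x)$ vanishes at every $d$-th root of unity, so its class sums modulo $d$ are zero.
The function $\lambda\mapsto\eta_{ab}^\lambda$ is constant on each of these classes.
\end{proof}

\begin{lemma}
\label{Lem:Rigid}
Let $p$ be an odd prime dividing $n$. Then $\Pi_s$ has the same rank for $(\Lambda,z)$ and for $(\Lambda,\hz)$.
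\end{lemma}
\begin{proof}
Write $\hz_a=\omega_a\rho_a$, so that $\xi_a=\rho_a\eta_a$.
Expand $\eta_a=\exp\big(2\pi\ii\sum_r\sum_{t\geq1}x_{r,t}(a)r^{-t}\big)$, where $r$ runs over primes and $0\leq x_{r,t}(a)<r$ are finitely many nonzero digits. Put
\begin{equation*}
\psi(a,\lambda)=\sum_r\sum_{t\geq1}x_{r,t}(a)\{\lambda/r^t\},
\end{equation*}
where the braces denote the fractional part. Then $e^{2\pi\ii\psi(a,\lambda)}=\eta_a^\lambda$.
If $r^t$ does not divide $\ord(\eta_{ab})$, then $x_{r,t}(a)=x_{r,t}(b)$.
So $\psi(a,\lambda)-\psi(b,\lambda)$ depends only on $\lambda$ modulo $\ord(\eta_{ab})$.
By Corollary~\ref{Cor:Core} and Lemma~\ref{Lem:Cyclotomic}(i), the matrix with entries $\rho_a^\lambda e^{2\pi\ii\theta\psi(a,\lambda)}$ is admissible for every $\theta\in[0,1]$.
Equation~(\ref{Eqn:Csquare}) gives $\rk\Pi_s=\frac{p^2}{p-1}\Tr(C_s^2)$. This integer depends continuously on $\theta$, so it is constant.
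\end{proof}

\section{Universal perfect state transfer in Hermitian graphs}

\subsection{Prime power orders}

Together with Theorem~\ref{Thm:Pairs}, the following result lists all graphs of prime power order with universal perfect state transfer.
The parity argument in its proof is adapted from the reduction modulo a prime used by Malikiosis \cite{Mal} for periods $p^mq^n$.

\begin{theorem}
\label{Thm:PrimePower}
Let $|\Lambda|=|V|=p^e$, where $p$ is prime and $e\geq1$. Then $(\Lambda,z)$ is a spectral pair if and only if there are positive integers
$g_1,\ldots,g_e$, with $pg_i\mid g_{i+1}$ for $i<e$, such that
\begin{enumerate}[i.]
\item every nonzero difference of elements of $\Lambda$ equals $g_iu$ for some $i$ and some integer $u$ coprime to $p$, and
\item for all $a\neq b$, there is an $i$ such that $z_{ab}^{g_i}$ has order $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose (i) and (ii) hold. By (i), $\Lambda$ lies in one class modulo $g_1$, its classes modulo $pg_i$ are its classes modulo $g_{i+1}$,
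and its classes modulo $pg_e$ are single points. Since $|\Lambda|=p^e$, every nonempty class modulo $g_i$ splits into $p$ classes modulo $pg_i$ of equal size.
If $z_{ab}^{g_i}$ has order $p$, then each class modulo $g_i$ contributes zero to $\Lambda(z_{ab})$.

Conversely, let $(\Lambda,z)$ be spectral, and write $\hz_a=\omega_a\rho_a$. The order of $\rho_a$ is a power of $2$ if $p$ is odd, and $\rho_a=1$ if $p=2$.
Let $\mathcal S$ be the set of $p$-levels of pairs of distinct vertices.
We have $0\notin\mathcal S$. Otherwise $\Lambda(\rho_{ab})=0$ for some pair by Corollary~\ref{Cor:Core}, which is absurd for $p=2$, and forces $2\mid n$ for odd $p$.
A class of the relation $\lev_p\leq s$ splits into at most $p$ classes of $\lev_p<s$, and it splits only when $s\in\mathcal S$. Hence
\begin{equation}
\label{Eqn:Count}
n\leq p^{|\mathcal S|}.
\end{equation}

Call a class of $\Lambda$ {\em marked} if its size is odd (for $p$ odd), or if it is nonempty (for $p=2$).
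Then $\Lambda$ is marked, and every marked class modulo $p^{s-1}$ contains a marked class modulo $p^s$.
For $s\in\mathcal S$, all $p$ of its subclasses are marked.
Indeed, $\Phi_{p^s}$ divides $\Lambda(\rho_{ab}x)$ for some pair, so the sums of $\rho_{ab}^\lambda$ over these subclasses are equal;
for odd $p$, we reduce this equality modulo a prime ideal above $2$, where $\rho_{ab}\equiv1$.
Starting from $\Lambda$, follow all $p$ subclasses when $s\in\mathcal S$, and one marked subclass otherwise.
We arrive at $p^{|\mathcal S|}$ elements of $\Lambda$, and by (\ref{Eqn:Count}) these are all of them.
Thus $\mathcal S=\{s_1<\cdots<s_e\}$, the $p$-adic valuation of each nonzero difference in $\Lambda$ is some $s_i-1$, and (\ref{Eqn:Count}) is an equality.

Let $d_i$ be the least common multiple of $\ord(\xi_{ab})$ over all pairs of level at most $s_i$, so that $d_i\mid d_{i+1}$.
By equality in (\ref{Eqn:Count}), for any pair $a,b$ of level less than $s_i$ there is a vertex $c$ at level $s_i$ from both, and $\xi_{ab}=\xi_{ac}/\xi_{bc}$.
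So the pairs of level exactly $s_i$ already determine $d_i$.

We show by downward induction on $i$ that each nonempty class $B$ of $\Lambda$ modulo $p^{s_i-1}$ lies in one class modulo $d_i$.
Let $\lev_p(a,b)=s_i$. The $p$ subclasses of $B$ modulo $p^{s_i}$ have equal size.
Each is a single point or lies in one class modulo $d_{i+1}$, so $\xi_{ab}^\lambda$ is constant on it.
By Lemma~\ref{Lem:Blocks}, the sums of $\xi_{ab}^\lambda$ over the subclasses are equal. Hence $\xi_{ab}^\lambda$ is constant on $B$, as required.
The integers $g_i=p^{s_i-1}d_i$ now satisfy (i) and (ii).
\end{proof}

The integer $i$ in condition (ii) is unique, and we call it the {\em index} of the pair $a,b$. It increases with $\lev_p(a,b)$.
By equality in (\ref{Eqn:Count}), each vertex forms a pair of index $i$ with exactly $(p-1)p^{i-1}$ others.

\begin{lemma}
\label{Lem:Derivative}
In Theorem~\ref{Thm:PrimePower}, let $B$ be a nonempty class of $\Lambda$ modulo $g_i$, with least element $\lambda_B$.
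There is a polynomial $R_B\in\ZZ[x]$ with $R_B(1)=1$ such that, whenever $\zeta=y^{g_i}$ has order $p$,
\begin{equation*}
\sum_{\lambda\in B}\lambda y^\lambda=g_i\,|B|\,y^{\lambda_B}\,\frac{R_B(\zeta)}{\zeta-1}.
\end{equation*}
\end{lemma}
\begin{proof}
Write $B=\lambda_B+g_i\tilde B$. For $j\geq i$, the equal splitting of the classes modulo $g_j$ shows that $\tilde B(x)$ is divisible by $\Phi_{p^{t+1}}$,
where $t$ is the $p$-adic valuation of $g_j/g_i$.
So $\tilde B(x)=\Phi_p(x)\Psi(x)R_B(x)$, where $\Psi$ is a product of $e-i$ polynomials $\Phi_{p^s}$ with $s\geq2$.
As $|B|=p^{e-i+1}$, we have $R_B(1)=1$.
Now differentiate, using $\Psi(\zeta)=p^{e-i}$ and $\zeta\Phi_p'(\zeta)=p/(\zeta-1)$.
\end{proof}

\begin{corollary}
Let $n\geq2$, and consider all Hermitian graphs of order $n$ with universal perfect state transfer.
Their underlying graphs are all complete if and only if $n$ is a prime power.
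They are all circulants, up to switching and relabelling, if and only if $n$ is prime.
\end{corollary}
\begin{proof}
Let $n=p^e$, let $a,b$ have index $i$, and let $\zeta=z_{ab}^{g_i}$.
By Lemma~\ref{Lem:Derivative}, $M_{a,b}$ is a nonzero multiple of $\sum_B\omega_{ab}^{\lambda_B}\xi_{ab}^{\lambda_B}R_B(\zeta)$,
summed over the nonempty classes modulo $g_i$. Here $R_B(\zeta)\equiv1\pmod{1-\zeta}$, so $R_B(\zeta)\neq0$.
If $p^t$ is the exact power of $p$ in $g_i$, then the $\lambda_B$ are distinct modulo $p^t$.
Also $\omega_{ab}$ has degree $p^t$ over $\QQ(\zeta,\xi_{ab})$, and its $p^t$-th power lies in that field. Hence $M_{a,b}\neq0$.

If $n=n_1n_2$ with coprime $n_1,n_2>1$, let $z$ list the $n$-th roots of unity, and take
$\Lambda=\{n_2i+n_1j:0\leq i<n_1,\ 0\leq j<n_2\}$.
Then $\Lambda(x)$ has a double zero at the roots of order $n$, and the corresponding entries of $M$ vanish.

If $n$ is prime and the pair is primitive, then $g_1=1$. So $z$ lists the $n$-th roots of unity and $M$ is a circulant.
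Non-circulant examples of every composite order are given in \cite{UPST}.
\end{proof}

\subsection{Orders with one odd prime factor}

A finite set $A$ {\em tiles} an abelian group if the group is a disjoint union of translates of $A$.
We use the following known results.

\begin{theorem}
\label{Thm:Known}
Let $p$ and $q$ be distinct primes.
\begin{enumerate}[i.]
\item {\em (Song and Wang \cite{SW})} If a spectral pair has period $N=p^kq^l$, then $\Lambda$ and $T$ tile $\ZZ_N$.
\item {\em (Coven and Meyerowitz \cite{CM}; see also \cite{Mal})} Suppose $A$ tiles $\ZZ_N$, where $N=p^kq^l$.
Then $|A|$ is the product of $\Phi_m(1)$ over the prime powers $m\mid N$ with $\Phi_m\mid A(x)$.
If $p^i$ and $q^j$ are two such prime powers, then $\Phi_{p^iq^j}\mid A(x)$.
\item {\em (\cite{CM} and {\L}aba \cite{Laba})} A tile of $\ZZ$ whose size has at most two prime factors is spectral.
\end{enumerate}
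\end{theorem}

\begin{theorem}
\label{Thm:Tiles}
Let $n=2^fp^e\geq2$, where $p$ is an odd prime and $e,f\geq0$. A set of $n$ nonnegative integers is spectral if and only if it tiles $\ZZ$.
Consequently, the spectra of the Hermitian graphs of order $n$ with universal perfect state transfer are exactly the sets
$\alpha+\beta\Lambda$, where $\beta>0$ and $\Lambda$ is a tile of $\ZZ$ of size $n$.
\end{theorem}
\begin{proof}
If $(\Lambda,z)$ is spectral, then so is $(\Lambda,\hz)$, whose period has no prime factors other than $2$ and $p$.
By Theorem~\ref{Thm:Known}(i), $\Lambda$ tiles a cyclic group, and hence tiles $\ZZ$.
The converse is Theorem~\ref{Thm:Known}(iii). The last statement follows from Theorem~\ref{Thm:Pairs}.
\end{proof}

Section~\ref{Section:UnitGain} needs finer information on these pairs.
For a prime $\ell$ and $s\geq1$, call $\ell^s$ {\em balanced} if every class of the relation $\lev_\ell\leq s$ splits into $\ell$ classes of $\lev_\ell<s$ of equal size.
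If $\ell^k$ exactly divides $N$, this means that $s\leq k$ and $\Phi_{\ell^{k-s+1}}\mid T(x)$.
So, when $N$ has at most two prime factors, Theorem~\ref{Thm:Known} shows that the number of balanced powers of $\ell$ is the exponent of $\ell$ in $n$.

\begin{lemma}
\label{Lem:Balanced}
Suppose the period of a spectral pair has no prime factors other than $p$ and $q$.
\begin{enumerate}[i.]
\item If $a\neq b$, then $\ell^{\lev_\ell(a,b)}$ is balanced for some $\ell\in\{p,q\}$.
\item If $\ell^s$ is balanced and $\lev_\ell(a,b)<s$, where possibly $a=b$, then $\Lambda(\omega z_{ab})=0$ for every $\omega$ of order $\ell^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being empty. Let $n>1$.
Some ratio $z_{ab}$ has order $N$, by the fact about two equivalence relations. So $\Phi_N\mid\Lambda(x)$.
By Lemma~\ref{Lem:Cyclotomic}(iii), after naming the primes suitably, two elements of $\Lambda$ differ by $N/p$ modulo $N$.
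The dual pair gives $\Phi_p\mid T(x)$. Thus $p^k$ is balanced, where $p^k$ exactly divides $N$.
Let $T_0,\ldots,T_{p-1}$ be the classes of $T$ modulo $p$, and $V_0,\ldots,V_{p-1}$ the corresponding sets of $n/p$ vertices.

Suppose $T(\zeta)=0$, where $\zeta^N=1$ and $\ord(\zeta)=p^iq^j$ with $i\neq1$. We claim that $T_h(\zeta)=0$ for each $h$.
It suffices that $T(\zeta\zeta')=0$ for all $\zeta'$ of order $p$.
For $i\geq2$ this holds because $\zeta\zeta'$ has the same order as $\zeta$. For $i=0$ it follows from Theorem~\ref{Thm:Known}(ii).

Form $\Lambda'\subseteq\Lambda$ by choosing, inside each residue class modulo $p^{k-1}$, one residue class modulo $p^k$.
The claim shows that the vectors $(z_a^\lambda)_{a\in V_h}$, for $\lambda\in\Lambda'$, are orthogonal. So $|\Lambda'|\leq n/p$.
Each such $\Lambda'$ belongs to a partition of $\Lambda$ into $p$ sets of the same kind, so equality holds.
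Hence $\Lambda'$ and $(z_a)_{a\in V_h}$ form a spectral pair.
Every balanced power for $V$ other than $p^k$ is balanced for $V_h$. For powers of $p$ this is clear, and for powers of $q$ it follows from the claim.
By counting, $V_h$ has no other balanced powers.

Statement (i) now follows by induction if $a$ and $b$ lie in the same $V_h$. Otherwise $\lev_p(a,b)=k$.

For (ii), first suppose $a,b\in V_h$. If $\ell^s\neq p^k$, apply induction to each part of a partition of $\Lambda$ as above, and add.
If $\ell^s=p^k$, note that $\Lambda'(z_{ab})$ does not depend on the choice of $\Lambda'$.
Changing the choice in one residue class at a time, we see that the class sums of $\Lambda(z_{ab}x)$ modulo $p^k$ depend only on the residue modulo $p^{k-1}$, as required.
Now suppose $a$ and $b$ lie in different sets $V_h$. Then $\ell=q$, and $\omega z_{ab}$ has order $p^kq^s$.
The case $a=b$ shows that $\Phi_{p^k}$ and $\Phi_{q^s}$ divide $\Lambda(x)$, and Theorem~\ref{Thm:Known}(ii) completes the proof.
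\end{proof}

\begin{corollary}
\label{Cor:Full}
Let $(\Lambda,z)$ have size $2^fp^e$, with $p$ an odd prime and $e\geq1$.
Let $p^{s_1}<\cdots<p^{s_e}$ be the balanced powers of $p$ for $(\Lambda,\hz)$.
Then the $p$-levels $s_1,\ldots,s_e$ are full for both $(\Lambda,\hz)$ and $(\Lambda,z)$.
\end{corollary}
\begin{proof}
Combine Lemmas~\ref{Lem:Balanced}(ii), \ref{Lem:IdleFull}(ii) and \ref{Lem:Rigid}.
\end{proof}

\section{Complex unit gain graphs}
\label{Section:UnitGain}

A complex unit gain graph is a Hermitian graph with zero diagonal whose nonzero entries have modulus one.
Every Hermitian circulant of order three with zero diagonal is a multiple of such a graph.
So every triple with distinct residues modulo $3$, such as $\{0,1,5\}$, gives a unit gain triangle with universal perfect state transfer.
We therefore read the conjecture of Connelly et al.\ as the statement that there is no example with $n\geq4$.

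\begin{theorem}
\label{Thm:UnitGain}
Let $n\geq4$, and suppose one of the following holds, where $p$ is a prime.
\begin{enumerate}[i.]
\item $n=2^fp^e$.
\item $n=mp$, where $p>m$ and $m$ has at most one odd prime factor.
\item $n=mp$, where $p>2m^{2\kappa}$ and $\kappa$ is the number of distinct primes dividing $2m$.
\end{enumerate}
Then no complex unit gain graph of order $n$ has universal perfect state transfer.
\end{theorem}

Throughout this section, $(\Lambda,z)$ is the primitive pair of a supposed counterexample.
Its graph is connected, and there is a number $w>0$ such that
\begin{equation}
\label{Eqn:w}
|M_{a,b}|^2\in\{0,w\}\quad\text{for all $a\neq b$.}
\end{equation}
The sum $\sum_{b\neq a}|M_{a,b}|^2=(M^2)_{a,a}-M_{a,a}^2$ is the variance of $\Lambda$, so $w$ is rational.
Let $v_p$ be a fixed extension of the $p$-adic valuation to the algebraic numbers, with $v_p(p)=1$. Then $v_p(w)$ is an integer.
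Recall that $v_p(1-\omega)>0$ when the order of $\omega$ is a power of $p$, and that $v_p(1-\omega)=1/(p-1)$ when the order is $p$.

\subsection{Valuations of edge weights}

\begin{lemma}
\label{Lem:UGPrimePower}
The order $n$ is not a prime power.
\end{lemma}
\begin{proof}
Let $n=p^e$. By primitivity, $g_1=1$ in Theorem~\ref{Thm:PrimePower}.
For a pair of index $1$, Lemma~\ref{Lem:Derivative} gives $M_{a,b}=R_\Lambda(z_{ab})/(z_{ab}-1)$. Hence $v_p(w)=-2/(p-1)$.
So $p\leq3$, and $e\geq2$.

Take a pair $a,b$ of index $2$ and put $\zeta=z_{ab}^{g_2}$.
The set $\{z_c\}$ is closed under multiplication by $p$-th roots of unity, so there are $p$ vertices $c$ with $z_{bc}^p=1$.
The classes $B$ of $\Lambda$ modulo $g_2$ are its $p$ classes modulo $p$. By Parseval's identity and Lemma~\ref{Lem:Derivative},
\begin{equation*}
\sum_{c\,:\,z_{bc}^p=1}|M_{a,c}|^2=p\Big(\frac{g_2}{p}\Big)^2\frac{1}{|\zeta-1|^2}\sum_B|R_B(\zeta)|^2 .
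\end{equation*}
For $p\leq3$, each $|R_B(\zeta)|^2$ is an integer congruent to $1$ modulo $p$.
So the right-hand side is nonzero and has valuation at least $2+v_p(w)$.
The left-hand side is $jw$ for some $j\leq p$, a contradiction.
\end{proof}

\begin{lemma}
\label{Lem:Valuation}
Let $p$ be an odd prime with $v_p(n)=e\geq1$, and let $s=s_1<s_2<\cdots<s_e$ be $p$-levels.
Suppose $s_2,\ldots,s_e$ are full and $v_p\big((\Pi_s)_{a,a}\big)\leq0$ for some vertex $a$. Then
\begin{equation*}
v_p(w)=2s-2-\frac{2}{p-1}.
\end{equation*}
In particular, $p=3$.
\end{lemma}
\begin{proof}
Let $\lev_p(a,b)=s$ and $\omega=\omega_{ab}$. By Lemmas~\ref{Lem:Blocks} and \ref{Lem:IdleFull}(ii),
\begin{equation*}
\Lambda(\xi_{ab}x)=\Phi_{p^{s}}(x)\,\Phi_{p^{s_2}}(x)\cdots\Phi_{p^{s_e}}(x)\,R_b(x),
\end{equation*}
where the coefficients of $R_b$ are algebraic integers. For $i\geq2$, we have $\Phi_{p^{s_i}}(x)\equiv p$ modulo $x^{p^s}-1$.
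Differentiating at $\omega$ gives
\begin{equation}
\label{Eqn:Mab}
M_{a,b}=\frac{p^{e}}{n}\cdot\frac{p^{s-1}R_b(\omega)}{\omega^{p^{s-1}}-1}.
\end{equation}
Also, the class sum of $\Lambda(\xi_{ab}x)$ at $y$ modulo $p^s$ is $p^{e-1}r_y$, where $r_y$ is the class sum of $R_b$ at $y$ modulo $p^{s-1}$. So
\begin{equation*}
p\,(C_s)_{a,b}=\frac{p^e}{n}\,\tilde R_b,\qquad\text{where }\tilde R_b=\sum_{0\leq y<p^{s-1}}r_y\omega^y\equiv R_b(\omega)\pmod{1-\omega}.
\end{equation*}
By Equation~(\ref{Eqn:Csquare}), $\sum_b|p(C_s)_{a,b}|^2=(p-1)(\Pi_s)_{a,a}$.
Hence $v_p(|\tilde R_b|^2)=0$ for some $b$, and then $v_p(|R_b(\omega)|^2)=0$.
For this $b$, Equation~(\ref{Eqn:Mab}) shows that $M_{a,b}\neq0$ and gives the value of $v_p(w)$.
\end{proof}

\begin{lemma}
\label{Lem:LargePrime}
Suppose $n=mp$, where $p\geq5$ is prime and $p>m$. Then $\Lambda$ belongs to a spectral pair all of whose period's prime factors divide $2m$.
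\end{lemma}
\begin{proof}
Suppose some $p$-level $s$ is not idle. By Lemma~\ref{Lem:Splitting}, $K=C_s+\Pi_s/p$ is a projection, and its rank is $\Tr(\Pi_s)/p\leq m$.
Let $X$ be the diagonal projection onto a block with $X\Pi_s\neq0$. Since $XKX=X\Pi_s/p$, the projection $X\Pi_s$ has rank between $1$ and $m$.
Its trace is therefore coprime to $p$, so some diagonal entry of $\Pi_s$ has valuation at most zero. This contradicts Lemma~\ref{Lem:Valuation}.

So all $p$-levels are idle, and $(\Lambda,\xi)$ is a spectral pair by Lemma~\ref{Lem:IdleFull}(i). Apply Corollary~\ref{Cor:Core} to it.
\end{proof}

\subsection{Orders divisible by six}

In this subsection $n=2^f3^e$ with $e,f\geq1$. We use the notation of Section~\ref{Subsection:Splitting} with $p=3$.
Thus $z_a=\omega_a\xi_a$, $\xi_a=\rho_a\eta_a$ and $\hz_a=\omega_a\rho_a$, where the orders of $\omega_a$ and $\rho_a$ are powers of $3$ and $2$, respectively.
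Let $s_1<\cdots<s_e$ be the full levels from Corollary~\ref{Cor:Full}. Lemma~\ref{Lem:Valuation} gives
\begin{equation}
\label{Eqn:v3}
v_3(w)=2s_1-3 .
\end{equation}
We rule out $s_1\geq2$ and $s_1=1$ in turn.

\begin{lemma}
\label{Lem:CaseTwo}
We do not have $s_1\geq2$.
\end{lemma}
\begin{proof}
Suppose $s_1\geq2$. It is enough to find a pair with $z_{ab}=-1$.
Indeed, $\Lambda(x)$ is divisible by $f$ distinct polynomials $\Phi_{2^s}$, and $2^{f+1}\nmid n$, so $(x+1)^2\nmid\Lambda(x)$.
For such a pair, $M_{a,b}$ is then a nonzero rational number. This makes $w$ a square, contrary to Equation~(\ref{Eqn:v3}).

Since $\Phi_{3^{s_1}},\ldots,\Phi_{3^{s_e}}$ divide $\Lambda(x)$ and $3^{e+1}\nmid n$, the polynomial $\Phi_3$ does not divide $\Lambda(x)$.
So no ratio $\hz_{ab}$ has order $3$. Let $\hat N$ be the period of $(\Lambda,\hz)$.
By primitivity, some difference of elements of $\Lambda$ is coprime to $6$. Corollary~\ref{Cor:Core} for the dual pair then gives $\Phi_{\hat N}\mid T(x)$.
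By Lemma~\ref{Lem:Cyclotomic}(iii), the set $\{\hz_c\}$ is closed under negation.
Choose $a,b$ with $\hz_{ab}=-1$, and suppose for a contradiction that a prime $r$ divides $\ord(\eta_{ab})$.

We claim that no difference of elements of $\Lambda$ is coprime to $6r$.
Otherwise, Corollary~\ref{Cor:Core} for the dual pair gives $\Phi_{\hat N}\mid T'(x)$, where $T'=\{\tau_c:\lev_r(a,c)=0\}$.
Lemma~\ref{Lem:Cyclotomic}(iii) then puts $\tau_b$ in $T'$, which is false.

Let $S$ be a nonempty class of $\Lambda$ modulo $r$. By primitivity, $S\neq\Lambda$. By Corollary~\ref{Cor:Core},
\begin{equation}
\label{Eqn:Svanish}
S(\hz_{cc'})=0\quad\text{whenever $r$ divides $\ord(z_{cc'})$.}
\end{equation}
In particular $S(-1)=0=\Lambda(-1)$, so both $S$ and $\Lambda\setminus S$ contain even and odd numbers.
Let $E$ be the set of even elements of $\Lambda$, and let $\Gamma=(S\cap E)\cup(\Lambda\setminus(S\cup E))$.
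By the claim, an element of $S$ and an element of $\Lambda\setminus S$ of opposite parity are congruent modulo $3$.
So each of $\Gamma$ and $\Lambda\setminus\Gamma$ lies in one class modulo $3$. By primitivity, $\Gamma$ is a whole class of $\Lambda$ modulo $3$.

In the rest of the proof, the projections $Y$ refer to $(\Lambda,\hz)$.
We show that $Y_E$ and $Y_\Gamma$ vanish at every pair $c,c'$ of positive $3$-level.
For $Y_E$, the entry is $(\Lambda(\hz_{cc'})+\Lambda(-\hz_{cc'}))/2n$, which is zero because $\{\hz_c\}$ is closed under negation.
For $Y_\Gamma$ and level at least $2$, use Lemma~\ref{Lem:Blocks}.
At level $1$, since $3$ is not balanced, Lemma~\ref{Lem:Balanced} shows that $\ord(\rho_{cc'})$ is balanced and that $\Lambda(\rho_{cc'})=0$.
The three class sums of $\Lambda(\rho_{cc'}x)$ modulo $3$ are equal and add up to zero, so the entry of $Y_\Gamma$ is zero.

Hence $Y_S=Y_\Gamma Y_E+(I-Y_\Gamma)(I-Y_E)$ also vanishes at all pairs of positive $3$-level.
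Its diagonal entries $|S|/n$ lie strictly between $0$ and $1$, so $S(\hz_{ac})\neq0$ for some $c\neq a$.
The order of $\hz_{ac}$ is a power of $2$, and it is at least $4$ because $S(-1)=0$.
Then $\hz_{bc}=-\hz_{ac}$ has the same order, so $S(\hz_{bc})\neq0$.
But $r$ divides the order of $z_{ac}$ or of $z_{bc}$, which contradicts Equation~(\ref{Eqn:Svanish}).
\end{proof}

\begin{lemma}
\label{Lem:CaseThree}
We do not have $s_1=1$.
\end{lemma}
\begin{proof}
Suppose $s_1=1$, so that $v_3(w)=-1$. We shall find an edge with $v_3(|M_{a,c}|^2)\geq0$.

\medskip\noindent{\em Step 1: the classes modulo $3^e$.}
If an edge $c,c'$ has $3$-level $j\geq1$, then $\Phi_{3^j}$ divides $\Lambda(\xi_{cc'}x)$.
Differentiating as in Equation~(\ref{Eqn:Mab}) gives $v_3(w)\geq2j-1-2e$, so $j\leq e$.
The graph is connected, so all $3$-levels are at most $e$. A full level must occur at some pair, so $s_i=i$ for all $i$.

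For $0\leq y<3^e$, let $A_y$ be the class of $\Lambda$ at $y$ modulo $3^e$, and put $K_{cc'}(y)=A_y(\xi_{cc'})$.
By Lemmas~\ref{Lem:Blocks} and \ref{Lem:IdleFull}(ii), if $\lev_3(c,c')=j\geq1$, then $K_{cc'}(y)$ depends only on $y$ modulo $3^{j-1}$.
If $\lev_3(c,c')=0$, it is independent of $y$, so it equals $2^f$ for $c=c'$ and $0$ otherwise.
The same statements hold with $\rho$ in place of $\xi$.

Thus $|A_y|=2^f$, and each class of the relation $\lev_3=0$ has at most $2^f$ vertices. There are at most $3^e$ such classes, so each has exactly $2^f$.
Fix one of them, $V_0$. Then $A_y$ and $(z_c)_{c\in V_0}$ form a spectral pair for every $y$.
Choose distinct $a,b\in V_0$ with the least possible $2$-level $\sigma$, and let $d=\ord(\eta_{ab})$.
This pair has index $1$ for each $A_y$. By Theorem~\ref{Thm:PrimePower} and Lemma~\ref{Lem:Derivative}, $A_y$ lies in one class modulo $2^{\sigma-1}d$, and
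\begin{equation}
\label{Eqn:Odd}
\sum_{\lambda\in A_y}\lambda z_{ab}^\lambda=2^{\sigma+f-2}\,u_y\,z_{ab}^{\lambda_y},\qquad\text{with $u_y$ an odd integer and $\lambda_y\in A_y$.}
\end{equation}

\medskip\noindent{\em Step 2: a vanishing property.}
Let $r^l>1$ be a prime power exactly dividing $d$. Call $c,c'$ {\em separated} if $r^l$ divides $\ord(z_{cc'})$.
A {\em node} is a class $\nu$ of $\Lambda$ modulo $3^{j-1}$, for some $1\leq j\leq e$, and its {\em children} are its three subclasses modulo $3^j$.
Call $\nu$ {\em quiet} if $K_{cc'}(y)=0$ for all $A_y\subseteq\nu$ and all separated pairs of $3$-level $j$.
We claim that every node not contained in one class modulo $r^l$ is quiet.

Let $\mathcal A$ be the set of rational-valued functions $h$ on $\Lambda$, constant on each $A_y$, such that $\sum_\lambda h(\lambda)Y_{\{\lambda\}}$ vanishes at all separated pairs.
Non-separation is an equivalence relation, so $\mathcal A$ is an algebra.
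By Step~1 and Lemma~\ref{Lem:Cyclotomic}(ii), such a function $h$ lies in $\mathcal A$ if and only if it has equal sums on the children of every node that is not quiet.
By Corollary~\ref{Cor:Core}, $\mathcal A$ contains the indicator of every class of $\Lambda$ modulo $r^l$.

Given a node $\nu$ as in the claim, choose a minimal node $\nu'\subseteq\nu$ that is not contained in one class modulo $r^l$.
Each of its children $\nu_0,\nu_1,\nu_2$ lies in one class. So the indicator of some class has unequal sums on them, and $\nu'$ is quiet.
Therefore $h=1_{\nu_0}-1_{\nu_1}$ lies in $\mathcal A$, and so does $(h+h^2)/2=1_{\nu_0}$.
This function has unequal sums on the children of $\nu$, which proves the claim.
Keeping the same separated pairs, the argument applies equally to $(\Lambda,\hz)$. So the claim also holds with $A_y(\rho_{cc'})$ in place of $K_{cc'}(y)$.

\medskip\noindent{\em Step 3: vertices near $a$ and $b$.}
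Let $t\leq e$ be least such that some class $B$ of $\Lambda$ modulo $3^t$ lies in one class modulo $d$. We show that
\begin{equation}
\label{Eqn:Near}
\lev_3(a,c)\leq t\ \text{ and }\ \lev_2(a,c)\geq\sigma\quad\Longrightarrow\quad K_{ac}(y)=0\ \text{ for all $y$.}
\end{equation}
By symmetry, the same then holds with $b$ in place of $a$.
Let $j=\lev_3(a,c)=\lev_3(b,c)$. The case $j=0$ is in Step~1, so let $j\geq1$ and fix $y$.
By the choice of $t$, the class modulo $3^{j-1}$ containing $A_y$ is not contained in one class modulo $r^l$, for some $r^l$ as in Step~2.
Since $z_{ab}=z_{ac}/z_{bc}$, one of the pairs $a,c$ and $b,c$ is separated. In the first case, Step~2 gives $K_{ac}(y)=0$.

In the second case, it gives $A_y(\xi_{bc})=A_y(\rho_{bc})=0$. As $A_y$ lies in one class modulo $2^{\sigma-1}$, the order of $\rho_{bc}$ is at least $2^\sigma$.
The same is true of $\rho_{ac}$, and their ratio has order $2^\sigma$, so their orders are equal.
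Hence $\rho_{ac}\eta_{bc}$ has the same order as $\xi_{bc}$, and $A_y(\rho_{ac}\eta_{bc})=0$.
Since $\eta_{ab}^\lambda$ is constant on $A_y$, we again get $K_{ac}(y)=0$.

\medskip\noindent{\em Step 4: the edge.}
The entry $n(MY_B)_{a,b}$ is the sum of the expressions (\ref{Eqn:Odd}) over the $3^{e-t}$ classes $A_y\subseteq B$. On $B$, the factor $\eta_{ab}^\lambda$ is constant.
After a common factor is removed, we have an odd number of terms $u_y\rho_{ab}^{\lambda_y}$, each congruent to $1$ modulo a prime ideal above $2$.
So $(MY_B)_{a,b}\neq0$, and there is a vertex $c$ with $M_{a,c}\neq0$ and $(Y_B)_{c,b}\neq0$.

By Lemma~\ref{Lem:Blocks}, $\lev_3(b,c)\leq t$. By (\ref{Eqn:Near}) for $b$, we have $\lev_2(b,c)<\sigma$.
Hence $\lev_2(a,c)=\sigma$, so $c\neq a$ and $K_{ac}$ is identically zero. Then $A_y(z_{ac})=0$ for all $y$, and
\begin{equation*}
nM_{a,c}=\sum_y\sum_{\lambda\in A_y}(\lambda-y)z_{ac}^\lambda
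\end{equation*}
is $3^e$ times an algebraic integer. Thus $v_3(w)\geq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:UnitGain}]
In case (i), Lemma~\ref{Lem:UGPrimePower} lets us assume that $p$ is odd and $e,f\geq1$.
Corollary~\ref{Cor:Full} and Lemma~\ref{Lem:Valuation} force $p=3$, which is excluded by Lemmas~\ref{Lem:CaseTwo} and \ref{Lem:CaseThree}.

In cases (ii) and (iii), we may assume $p\geq5$, since otherwise $n=6$.
By Lemma~\ref{Lem:LargePrime}, $\Lambda$ belongs to a spectral pair $(\Lambda,z')$ whose period $N'$ has only prime factors dividing $2m$.
In case (ii), $\Lambda$ tiles $\ZZ_{N'}$ by Theorem~\ref{Thm:Known}(i). So $p\mid N'$, a contradiction.

For case (iii), we work with $(\Lambda,z')$. For each prime $q\mid2m$, let $s\geq0$ be least such that all classes of the relation $\lev_q\leq s$ have size divisible by $p$.
There are at most $m$ of these classes. If $s\geq1$, some class $A$ of $\lev_q\leq s-1$ has size coprime to $p$.
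By Lemma~\ref{Lem:Blocks}, the diagonal projection onto $A$ commutes with $Y_B$ for each class $B$ of $\Lambda$ modulo $q^{s-1}$.
Their product is a projection of trace $|A||B|/n$, so $p$ divides $|B|$.
Hence $\Lambda$ has at most $qm$ nonempty classes modulo $q^s$, and this is also true when $s=0$.

By the pigeonhole principle, there are sets $A_0\subseteq V$ and $B_0\subseteq\Lambda$, each contained in a single one of these classes for every $q$, with
$|A_0|\geq n/m^\kappa$ and $|B_0|\geq n/(2m^{\kappa+1})$.
The $A_0\times B_0$ submatrix of the Hadamard matrix $((z'_a)^\lambda)$ has rank one.
Its squared operator norm is therefore $|A_0||B_0|$, which cannot exceed $n$. This gives $p\leq2m^{2\kappa}$, a contradiction.
\end{proof}

\begin{remark}
\
\begin{itemize}
\item The proof uses only Equation~(\ref{Eqn:w}). So Theorem~\ref{Thm:UnitGain} also holds when the graph carries a potential, that is, arbitrary real diagonal entries.
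\item Lemma~\ref{Lem:Splitting} needs $p\neq2$, and we do not know whether Theorem~\ref{Thm:Dilation} holds for $r=2$ and odd $n$.
If it did, the proof of Theorem~\ref{Thm:Tiles} would cover every order with two prime factors.
\end{itemize}
\end{remark}

\end{document}
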